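\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Remark}[Definition]{Remark}
\newtheorem*{pQuestion}{Question}
\theoremstyle{plain}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rad}{rad}

\title[Kn\"orrer type equivalences via the McKay quiver]{Noncommutative Kn\"orrer type equivalences via the McKay quiver}
\author{Claude}
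\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kalck and Karmazyn that a cyclic quotient surface singularity has the same singularity category as an explicit finite dimensional local algebra. We obtain the algebra by deleting two arrows from the McKay quiver, and the equivalence from a three term complex of Koszul type. No geometry is needed.

The two categories are compared by an elementary criterion, which tests only morphisms from projective modules to simple modules. The same criterion gives the original equivalence of relative singularity categories in a few lines.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
To a Noetherian ring $A$, Buchweitz \cite{Bu} and Orlov \cite{Or} attach the singularity category
\[
D_{sg}(A):=D^b(A)/\Perf(A).
\]
Very different rings can share this invariant. By Kn\"orrer periodicity \cite{Kn}, it does not distinguish the surface singularity $\C[[u,v,z]]/(uv-z^r)$ from the finite dimensional algebra $\C[z]/(z^r)$.

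Kalck and Karmazyn \cite{KK} extended this example to all cyclic quotient surface singularities. Their result can be stated purely algebraically, but its proof passes through sheaves on a projective surface and through unbounded derived categories.

\begin{pQuestion}
Can the finite dimensional algebra and the equivalence be read off directly from the group action?
\end{pQuestion}

This paper shows that they can.

\subsection*{Main results and strategy of proof}
Fix coprime integers $0<a<r$. Let $G=\frac1r(1,a)$ be the group generated by $\mathrm{diag}(\varepsilon,\varepsilon^a)$, for $\varepsilon$ a primitive $r$th root of unity, and put $R_{r,a}:=\C[[x,y]]^G$. Let $r/(r-a)=[\beta_1,\dots,\beta_l]$ be the Hirzebruch--Jung continued fraction expansion. The \emph{Kn\"orrer invariant algebra} $K_{r,a}$ is the quotient of $\C\langle z_1,\dots,z_l\rangle$ by the monomial relations
\begin{equation}\label{E:relations}
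z_iz_j\quad(i<j),\qquad\qquad
z_i\bigl(z_i^{\beta_i-2}z_{i-1}^{\beta_{i-1}-2}\cdots z_j^{\beta_j-2}\bigr)z_j\quad(j\le i).
\end{equation}

\begin{TheoremA}[{\cite[Theorem 4.7 and Corollary 6.27]{KK}}]
There is a triangle equivalence
\[
D_{sg}(K_{r,a})\cong D_{sg}(R_{r,a}).
\]
\end{TheoremA}

The skew group algebra $\Gamma=\C[[x,y]]*G$ is described by the McKay quiver with commutativity relations. We delete one arrow entering the vertex $0$ and one arrow leaving it, and we drop the relations that start or end at $0$. This leaves a finite dimensional algebra $B$ with an evident basis, from which we read off $e_0Be_0\cong K_{r,a}$.

A $B$-module is a graded vector space with two operators that commute except in degree $0$. Removing the degree $0$ part from its Koszul complex therefore gives a complex of $\Gamma$-modules. A general criterion, Proposition \ref{P:criterion}, shows that this functor induces the equivalence in Theorem A.

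The main result of \cite{KK} also has a relative form. For an idempotent $e\in A$, the \emph{relative singularity category} is
\[
\Delta_{eAe}(A):=D^b(A)/\langle Ae\rangle\cong D^b(A)/\Perf(eAe).
\]
The relative form compares the Hille--Ploog algebra $\Lambda_{r,a}$ with the reconstruction algebra $A_{r,a}$. Both are defined geometrically (see Section \ref{S:geometric}), both have vertices $0,\dots,n$, and $e_0A_{r,a}e_0=R_{r,a}$.

\begin{TheoremB}[{\cite[Theorems 4.4, 4.7, 4.10 and Corollary 4.5]{KK}}]
Let $e$ be a sum of vertex idempotents that includes $e_0$. There are triangle equivalences
\[
\Delta_{e\Lambda_{r,a}e}(\Lambda_{r,a})\cong\Delta_{eA_{r,a}e}(A_{r,a})
\quad\text{and}\quad
D_{sg}(e\Lambda_{r,a}e)\cong D_{sg}(eA_{r,a}e).
\]
The first matches the indecomposable projective modules, and the simple modules at the nonzero vertices.
\end{TheoremB}

In \cite{KK} the Kn\"orrer invariant algebra is first defined as $e_0\Lambda_{r,a}e_0$, and the presentation \eqref{E:relations} is derived afterwards. Theorems A and B prove the singular equivalence for each description separately, so we neither use nor reprove that the two agree. No result of \cite{KK} enters our proofs.

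\subsection*{Related work}
The proof in \cite{KK} computes the images of the projective modules by Chern classes and compares formal neighbourhoods. It then uses recollements of unbounded derived categories, Neeman's localisation theorem and idempotent completeness. Proposition \ref{P:criterion} replaces all of these steps. The presentation \eqref{E:relations} is obtained there by first determining the relations of $\Lambda_{r,a}$, which we also avoid.

Karmazyn, Kuznetsov and Shinder \cite{KKS} realise $D^b(K_{r,a})$ as a semiorthogonal component of the derived category of a singular projective surface, building on \cite{HP,KK}. Lekili and Tevelev \cite[Corollary 1.3]{LT} found a multiplication table for $K_{r,a}$ using mirror symmetry. Lemma \ref{L:table} is their table in other coordinates, with an elementary derivation.

Several ideas below have earlier sources. It is observed in \cite[Remark 6.15]{KK} that the quiver of $\Lambda_{r,a}$ is the reconstruction quiver with two arrows deleted, and we make such a deletion in the McKay quiver. Kalck and Yang \cite[Theorem 1.3]{KY2} describe relative singularity categories by deleting a vertex from a dg quiver algebra, which explains why changes at the vertex $0$ should be harmless. As reported in \cite{KK}, Yang first proved the case $a=1$ by dg methods. Lemma \ref{L:quotient} is known in substance \cite{KY1,IY}. Our complex has the shape of the monads of Kronheimer and Nakajima \cite{KN}. The functor in the proof of Theorem B is that of \cite{KK}, and only the proof that it induces an equivalence is new.

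\subsection*{Structure of the paper}
Section \ref{S:resolutions} introduces $\Gamma$ and $B$, and Section \ref{S:singularity} proves the criterion. Section \ref{S:equivalence} applies it to the pair $(B,\Gamma)$ and then proves Theorem B. Section \ref{S:description} identifies $e_0Be_0$ with $K_{r,a}$, which completes Theorem A.

\subsection*{Notational preliminaries}
Modules are finitely generated left modules unless stated otherwise, and $D^b(A)$ is their bounded derived category. Angle brackets denote the thick subcategory generated by a set of objects. Functors are $\C$-linear. Paths are composed from right to left, so $xy$ means $y$ followed by $x$.

\section{Resolutions of singularities}\label{S:resolutions}
This section introduces two algebras of finite global dimension, each with vertex set $\Z/r$.

\subsection{The skew group algebra}
Grade $S:=\C[[x,y]]$ by $\Z/r$, with $\deg x=1$ and $\deg y=a$, so that $S_0=R_{r,a}$. Modules over $\Gamma:=S*G$ are the same as $\Z/r$-graded $S$-modules. Write $M(n)_i=M_{n+i}$ for the degree shift, and $e_i\in\Gamma$ for the idempotent with $e_iM=M_i$.

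The indecomposable projective modules are $\Gamma e_i=S(-i)$, the simple modules are $s_i=\C(-i)$, and $e_0\Gamma e_0=R_{r,a}$. The Koszul complex shows that $\Gamma$ has global dimension two. If $M_0=0$, then $x^r$ and $y^r$ annihilate $M$, because $1$ and $a$ each generate $\Z/r$. Hence $\Gamma/\Gamma e_0\Gamma$ is finite dimensional.

\subsection{A finite dimensional algebra}
\begin{Definition}
Let $Q$ be the quiver with vertex set $\Z/r$ and arrows
\[
x\colon i\to i+1\quad(i+1\ne0),\qquad\qquad y\colon i\to i+a\quad(i\neq0).
\]
We also write $x$ and $y$ for the sums of the arrows with these labels. Define
\[
B:=\C Q\big/\bigl((1-e_0)(xy-yx)(1-e_0)\bigr).
\]
\end{Definition}

The $x$-arrows form a line $0\to1\to\dots\to r-1$, and the $y$-arrows form a line $a\to2a\to\dots\to ra=0$. For a $B$-module $M$, put $M_i:=e_iM$ and $M':=(1-e_0)M$. The definition of $B$ says that
\begin{equation}\label{E:module}
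xM\subseteq M',\qquad yM_0=0,\qquad (xy-yx)M'\subseteq M_0.
\end{equation}
In particular $B_i=e_iB$, while $B'_i$ equals $B_i$ for $i\ne0$ and is zero for $i=0$.

\begin{Lemma}\label{L:B}
The algebra $B$ has the following properties.
\begin{enumerate}
\item The paths of $Q$ of the form $y^kx^me_j$ are a basis of $B$.
\item For $i\neq0$, the simple right module at $i$ has the projective resolution
\begin{equation}\label{E:resolution}
0\to B'_{i-1-a}\xrightarrow{\binom{-y}{x}}B_{i-1}\oplus B'_{i-a}\xrightarrow{(x\;\;y)}B_i.
\end{equation}
\item It is finite dimensional, of global dimension at most two.
\end{enumerate}
\end{Lemma}

\begin{proof}
The relations are $xye_i=yxe_i$ for $i\neq0$ and $i+1+a\ne0$. These are exactly the $i$ for which $xye_i$ is a path of $Q$, and the right hand side is a path or zero. The rewriting rule $xy\mapsto yx$ terminates, and two occurrences of $xy$ in a path cannot overlap. So (1) follows from the diamond lemma \cite{Be}.

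Let $U_i\subseteq B_i$ be spanned by the paths $x^m$, $m\ge0$, that end at $i$. By (1), left multiplication by $y$ is injective on $B'$, and
\[
B_i=U_i\oplus yB'_{i-a}\qquad\text{for all }i.
\]
Let $i\ne0$. By \eqref{E:module}, the sequence \eqref{E:resolution} is a complex. Its first map is injective, and its image has complement $U_{i-1}\oplus B'_{i-a}$. The second map takes this complement isomorphically onto $xU_{i-1}\oplus yB'_{i-a}$, which is the span of the nontrivial paths ending at $i$. This proves (2).

Since $x^r=y^r=0$, part (1) shows that $B$ is finite dimensional. It is graded by path length, so the arrows generate its radical. As $U_0=\C e_0$, the simple right module at $0$ is resolved by $y\colon B_{-a}\hookrightarrow B_0$. Together with (2), this proves (3).
\end{proof}

\section{Singularity categories}\label{S:singularity}
In this section we prove the criterion that gives both equivalences.

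\subsection{Relative singularity categories}
Let $A$ be a module-finite algebra over a complete local commutative Noetherian $\C$-algebra. Suppose that $1=\sum_{i\in I}e_i$ is a sum of orthogonal idempotents with $A/\rad A=\prod_{i\in I}\C e_i$, and that a vertex $0\in I$ is fixed. We call $A$ \emph{admissible} if it has finite global dimension and $A/Ae_0A$ is finite dimensional. Both $\Gamma$ and $B$ are admissible.

Let $A$ be admissible, with simple modules $s_i$, and abbreviate $\Delta(A):=\Delta_{e_0Ae_0}(A)$. Every $E\in D^b(A)$ is represented by a bounded minimal complex of projective modules. The multiplicity of $Ae_i$ in degree $-m$ of this complex is $\dim\Hom(E,s_i[m])$. It follows that $\langle Ae_0\rangle$ consists of the objects whose minimal complex involves only $Ae_0$.

\begin{Lemma}\label{L:quotient}
Let $E\in D^b(A)$.
\begin{enumerate}
\item For $i\ne0$, the map $\Hom_{D^b(A)}(E,s_i)\to\Hom_{\Delta(A)}(E,s_i)$ is bijective.
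\item If $E$ has cohomology only in negative degrees, then $\Hom_{\Delta(A)}(Ae_j,E)=0$ for all $j$.
\item If $0\in J\subseteq I$ and $e=\sum_{i\in J}e_i$, then $D_{sg}(eAe)\cong\Delta_{eAe}(A)/\langle s_i\mid i\notin J\rangle$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (1) holds because there are no nonzero morphisms from $\langle Ae_0\rangle$ to $s_i$.

For (2), represent $E$ by a complex of projectives in negative degrees. A morphism in $\Delta(A)$ is a fraction $Ae_j\xrightarrow{f}E'\leftarrow E$, where $E'$ is the cone of a chain map $W\to E$ and the terms of the bounded complex $W$ are sums of copies of $Ae_0$. The chain map $f$ factors through the subcomplex $E'^{\,\ge0}$. All terms of this subcomplex come from $W$, so it is zero in $\Delta(A)$.

For (3), the functor $M\mapsto eM$ identifies $eAe$-modules with the Serre quotient of $A$-modules by those with $eM=0$. The latter have finite length, with composition factors $s_i$ for $i\notin J$. For a Serre subcategory $\mathcal C$ of an abelian category $\mathcal A$, the category $D^b(\mathcal A/\mathcal C)$ is the quotient of $D^b(\mathcal A)$ by the complexes with cohomology in $\mathcal C$ \cite[Theorem 3.2]{Mi}. Hence $D^b(A)/\langle s_i\mid i\notin J\rangle\cong D^b(eAe)$. This equivalence takes $Ae$ to $eAe$, and (3) follows.
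\end{proof}

\subsection{A criterion for equivalence}

\begin{Proposition}\label{P:criterion}
Let $\Lambda$ and $A$ be admissible algebras with the same vertex set $I\ni0$, and with simple modules $\sigma_i$ and $s_i$ respectively. Assume that $\Lambda$ is finite dimensional. Let $F\colon D^b(\Lambda)\to D^b(A)$ be a triangle functor such that, for all $i\ne0$,
\begin{enumerate}
\item[(a)] $F(\sigma_i)\cong s_i$, and
\item[(b)] $F\colon\Hom(\Lambda e_j,\sigma_i[m])\to\Hom(F(\Lambda e_j),F(\sigma_i)[m])$ is bijective for all $j\in I$ and $m\in\Z$.
\end{enumerate}
Then $F$ induces an equivalence $\Delta(\Lambda)\to\Delta(A)$ that takes $\Lambda e_j$ to $Ae_j$ for all $j$. For every sum $e$ of vertex idempotents that includes $e_0$, it induces equivalences
\[
\Delta_{e\Lambda e}(\Lambda)\cong\Delta_{eAe}(A)\quad\text{and}\quad D_{sg}(e\Lambda e)\cong D_{sg}(eAe).
\]
\end{Proposition}

\begin{proof}
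Let $i\neq0$. By (a) and (b), the module $Ae_i$ occurs in the minimal complex of $F(\Lambda e_j)$ only if $i=j$, and then exactly once, in degree $0$. Hence $F(\Lambda e_0)\in\langle Ae_0\rangle$, so $F$ descends to a functor $\Delta(\Lambda)\to\Delta(A)$. Moreover $F(\Lambda e_j)\cong Ae_j$ in $\Delta(A)$.

Call $E\in\Delta(\Lambda)$ \emph{good} if
\[
F\colon\Hom_{\Delta(\Lambda)}(\Lambda e_j,E)\to\Hom_{\Delta(A)}(F(\Lambda e_j),F(E))
\]
is bijective for all $j$. By (a), (b) and Lemma \ref{L:quotient}(1), all shifts of $\sigma_i$ are good for $i\ne0$. By the five lemma, so are all shifts of any module $N$ with $e_0N=0$.

We show by descending induction on $m$ that $M[m]$ is good for every module $M$. By Lemma \ref{L:quotient}(2), there is an $m_0$ such that both Hom spaces vanish for $E=\sigma_i[m]$ whenever $i\in I$ and $m\ge m_0$. All $\Lambda$-modules have finite length, so both spaces also vanish for $E=M[m]$ with $m\ge m_0$. This starts the induction.

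For the inductive step, cover the submodule $\Lambda e_0M$ by copies of $\Lambda e_0$. This gives an exact sequence
\[
0\to L\to(\Lambda e_0)^{\oplus t}\to M\to N\to0\qquad\text{with }e_0N=0,
\]
and hence a triangle $L[1]\to M\to N\to L[2]$ in $\Delta(\Lambda)$. In its rotation
\[
N[m-1]\to L[m+1]\to M[m]\to N[m]\to L[m+2],
\]
the shifts of $N$ are good, and the shifts of $L$ are good by induction. So $M[m]$ is good by the five lemma.

In particular, $F$ is bijective on morphisms between shifts of the $\Lambda e_j$. These objects generate $\Delta(\Lambda)$ under cones, so $F$ is fully faithful. Its essential image is then closed under shifts and cones and contains every $Ae_j$, so it is all of $\Delta(A)$.

The equivalence matches $\Lambda e$ with $Ae$, and $\sigma_i$ with $s_i$ for $i\ne0$. The last claim follows by taking quotients and applying Lemma \ref{L:quotient}(3).
\end{proof}

\section{Equivalence of (relative) singularity categories}\label{S:equivalence}
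We now apply the criterion, first to the algebras of Section \ref{S:resolutions} and then to those of \cite{KK}.

\subsection{Constructing a functor}
Let $M$ be a $B$-module. With the total grading, $S\otimes_\C M$ is a projective $\Gamma$-module. It carries the $S$-linear operators
\[
\xi:=x\otimes1-1\otimes x\qquad\text{and}\qquad\eta:=y\otimes1-1\otimes y,
\]
of degrees $1$ and $a$. Let $\pi\colon S\otimes M\to S\otimes M'$ be the projection along $S\otimes M_0$. Define $F(M)$ to be
\[
(S\otimes M')(-1-a)\xrightarrow{\binom{-\eta}{\xi}}
(S\otimes M)(-1)\oplus(S\otimes M')(-a)
\xrightarrow{(\pi\xi\;\;\pi\eta)}S\otimes M',
\]
placed in cohomological degrees $-2$, $-1$ and $0$.

The first map is well defined because $xM\subseteq M'$. The composite is $\pi\circ(1\otimes(yx-xy))$, which vanishes on $S\otimes M'$ by \eqref{E:module}. So $F(M)$ is a complex. Each of its terms is an exact functor of $M$, so taking total complexes gives a triangle functor
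\[
F\colon D^b(B)\to D^b(\Gamma).
\]

\subsection{The equivalence}

\begin{Theorem}\label{T:McKay}
The functor $F$ induces equivalences
\[
\Delta(B)\cong\Delta(\Gamma)\quad\text{and}\quad D_{sg}(e_0Be_0)\cong D_{sg}(R_{r,a}).
\]
\end{Theorem}

\begin{proof}
We check the conditions of Proposition \ref{P:criterion}. Let $i\neq0$. For the simple module $M=\sigma_i$ we have $M'=M$, and $x$ and $y$ act as zero. So $F(\sigma_i)$ is the Koszul resolution of $s_i$, which gives (a).

For a complex $P$ of projective $\Gamma$-modules, $\Hom_\Gamma(P,s_i)$ is dual to the complex $(P/(x,y)P)_i$. For $P=F(Be_j)$, the latter is the resolution \eqref{E:resolution} multiplied on the right by $e_j$, up to the sign of the differential. Hence $\Hom(F(Be_j),s_i[m])$ is one dimensional if $(j,m)=(i,0)$ and zero otherwise. The same is true of $\Hom(Be_j,\sigma_i[m])$.

It remains to see that $F$ does not kill the surjection $Be_i\to\sigma_i$. The induced map of complexes is surjective in the top degree $0$. So it induces a surjection onto $H^0F(\sigma_i)=s_i\ne0$. This gives (b).
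\end{proof}

\begin{Remark}
The definition gives $F(\sigma_0)=S(-1)[1]$. So the singular equivalence takes the simple $e_0Be_0$-module to $S_{-1}[1]$, a shift of a reflexive $R_{r,a}$-module of rank one.
\end{Remark}

\subsection{The geometric resolutions}\label{S:geometric}
This subsection proves Theorem B and is not needed for Theorem A. We first recall how the two algebras are defined.

Let $X$ be a smooth projective surface with $H^1(\cO_X)=H^2(\cO_X)=0$. Suppose that it contains a chain of smooth rational curves $C_1,\dots,C_n$ with $r/a=[-C_1^2,\dots,-C_n^2]$, which a morphism $X\to Y$ contracts to a point with complete local ring $R_{r,a}$. Put $V:=X\times_Y\Spec R_{r,a}$. The projection $v\colon V\to X$ is flat and affine, and it is an isomorphism over each $C_i$. Choose divisors $D_i$ on $V$ with $D_i\cdot C_j=\delta_{ij}$.

By Hille and Ploog \cite[Theorem 2.5]{HP}, the line bundles $\cO_X(-C_{i+1}-\dots-C_n)$, for $0\le i\le n$, generate a full triangulated subcategory of $D^b(X)$ equivalent to $D^b(\Lambda_{r,a})$. Here $\Lambda_{r,a}$ is a basic finite dimensional algebra of global dimension at most two. Its simple modules correspond to
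\[
\sigma_0=\cO_X(-C_1-\dots-C_n),\qquad\sigma_i=\cO_{C_i}(-1)\ \ (0<i<n),\qquad\sigma_n=\cO_{C_n}.
\]

By Van den Bergh \cite[Sections 3.2 and 3.5]{VdB}, the bundle $\cO_V\oplus\bigoplus_{i=1}^n\cO_V(-D_i)$ is tilting. Its endomorphism algebra $A_{r,a}$ is basic, finite over $R_{r,a}$ and of finite global dimension. Under $D^b(V)\cong D^b(A_{r,a})$, the sheaf $\cO_V$ corresponds to $A_{r,a}e_0$, and $\cO_{C_i}(-1)$ corresponds to the simple module $s_i$ for $i\ne0$.

Away from the closed point of $\Spec R_{r,a}$, the algebra $A_{r,a}$ is locally a matrix algebra, so it is generated as an ideal by $e_0$. Thus $A_{r,a}/A_{r,a}e_0A_{r,a}$ is finite dimensional, and both algebras are admissible.

\begin{proof}[Proof of Theorem B]
Consider the functor
\[
v^*(-)\otimes\cO_V(-D_n)\colon D^b(\Lambda_{r,a})\to D^b(V)\cong D^b(A_{r,a}).
\]
For $i\neq0$ it takes $\sigma_i$ to $\cO_{C_i}(-1)=s_i$, which is condition (a) of Proposition \ref{P:criterion}. Since $v$ is an isomorphism over $C_i$, the unit $\sigma_i\to v_*v^*\sigma_i$ is invertible. By adjunction,
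\[
v^*\colon\Hom_X(E,\sigma_i[m])\to\Hom_V(v^*E,v^*\sigma_i[m])
\]
is bijective for all $E$ and $m$. Tensoring with a line bundle is an equivalence, so (b) holds too.
\end{proof}

\section{Description of the algebra $e_0Be_0$}\label{S:description}
In this section we compute the multiplication in $e_0Be_0$ and deduce the presentation \eqref{E:relations}.

\subsection{The multiplication table}
For an integer $m$, define $b(m)\in\{0,\dots,r-1\}$ by $m+a\,b(m)\equiv0\pmod r$. This is the number of $y$-arrows leading from the vertex $m$ to the vertex $0$. By Lemma \ref{L:B}(1), the algebra $e_0Be_0$ has the basis
\[
w_m:=y^{b(m)}x^me_0\qquad(0\le m<r).
\]

\begin{Lemma}\label{L:table}
If $b(m)>b(t)$ for all $m$ with $t<m\le t+s$, then $w_sw_t=w_{s+t}$. Otherwise $w_sw_t=0$.
\end{Lemma}

\begin{proof}
Let $k\le b(m)$, so that $y^ke_m$ is a path. In the product $xy^ke_m$, the relations let us move $x$ to the right past any $y$-arrow whose head is not $-1$. If the path avoids the vertex $-1$, we obtain $y^kxe_m$. If it meets this vertex, we obtain $0$, since $xe_{-1}=0$. The second case occurs exactly when $b(m+1)\le k$.

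Apply this $s$ times, with $k=b(t)$ and $m=t,\dots,t+s-1$. We find that $w_sw_t$ is zero if the stated condition fails, and is $y^{b(s)+b(t)}x^{s+t}e_0$ if it holds. In the latter case $s+t<r$, because $b(r)=0$. Also $b(s)+b(t)=b(s+t)$, because the two sides are congruent modulo $r$ and $b(t)\le b(s+t)<r$.
\end{proof}

\subsection{Generators and relations}
We use the classical description of the invariant monomials; see \cite{Ri} or \cite[Section 2.6]{Fu}. Put $(c_0,b_0)=(r,0)$ and $(c_1,b_1)=(r-a,1)$, and define
\[
(c_{j+1},b_{j+1}):=\beta_j(c_j,b_j)-(c_{j-1},b_{j-1})\qquad(1\le j\le l).
\]
Then $r=c_0>\dots>c_l=1>c_{l+1}=0$ and $0=b_0<\dots<b_{l+1}=r$, and the $G$-invariant monomials in $S$ are exactly the products of the $x^{c_j}y^{b_j}$.

\begin{Proposition}\label{P:presentation}
The assignment $z_j\mapsto w_{c_j}$ defines an isomorphism $K_{r,a}\cong e_0Be_0$.
\end{Proposition}

\begin{proof}
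Let $1\le j\le l$. We have $b(c_{j-1})=b_{j-1}<b_j=b(c_j)$. If $c_j<m<c_{j-1}$, then the invariant monomial $x^my^{b(m)}$ is a product of generators of index at least $j$, so $b(m)\ge b_j$. The inequality is strict because $m\not\equiv c_j\pmod r$. Lemma \ref{L:table} therefore gives
\begin{equation}\label{E:greedy}
w_sw_{c_j}=\begin{cases}w_{s+c_j}&\text{if }s+c_j<c_{j-1},\\0&\text{otherwise.}\end{cases}
\end{equation}

Define $\phi\colon\C\langle z_1,\dots,z_l\rangle\to e_0Be_0$ by $\phi(z_j)=w_{c_j}$, and set $\deg z_j:=c_j$. By \eqref{E:greedy}, a word $u$ maps to $0$ or to $w_{\deg u}$. The intervals $[c_j,c_{j-1})$ partition $[1,r)$, so by induction on $m$ exactly one word maps to $w_m$. Hence $\phi$ is surjective, and its kernel is spanned by the words it kills. We must show that these are the words containing one of the relations \eqref{E:relations}.

For $j\le i$, put $u_{ij}:=\bigl(z_i^{\beta_i-2}\cdots z_j^{\beta_j-2}\bigr)z_j$, so that the second family of relations consists of the $z_iu_{ij}$. Summing the identities $(\beta_k-2)c_k=c_{k-1}-2c_k+c_{k+1}$ gives
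\begin{equation}\label{E:degree}
\deg u_{ij}=c_{j-1}-c_i+c_{i+1}.
\end{equation}
Thus every relation that ends in $z_j$ has degree at least $c_{j-1}$, and $\phi$ kills it by \eqref{E:greedy}.

Conversely, let $u$ be a word that ends in $z_j$ and contains no relation. We claim that $\deg u<c_{j-1}$. Given this claim, \eqref{E:greedy} and induction on the length show that $\phi(u)\ne0$.

We prove the claim by induction on the length as well. The first family of relations forces $u=z_l^{n_l}\cdots z_j^{n_j}$. If $u=u_{lj}$, then the claim follows from \eqref{E:degree}. Otherwise, let $i\ge j$ be the least index such that $z_i$ has different exponents in $u$ and in $u_{lj}$. The exponent in $u$ is the smaller one, since $u$ does not end in $z_iu_{ij}$. So
\[
\deg\bigl(z_i^{n_i}\cdots z_j^{n_j}\bigr)\le\deg u_{ij}-c_i.
\]
The remaining factor $z_l^{n_l}\cdots z_{i+1}^{n_{i+1}}$ is empty or is covered by the induction hypothesis, so its degree is less than $c_i$. Hence $\deg u<\deg u_{ij}<c_{j-1}$, as claimed.
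\end{proof}

The digit conditions on the exponents $n_i$ in this proof are those of a classical numeration system attached to a continued fraction; compare Wunram \cite{Wu}.

\begin{proof}[Proof of Theorem A]
Combine Theorem \ref{T:McKay} with Proposition \ref{P:presentation}.
\end{proof}

\begin{Example}[$r=5$, $a=2$]
Here $b(0),\dots,b(4)$ are $0,2,4,1,3$. By Lemma \ref{L:table}, the only nonzero products of $w_1,\dots,w_4$ are $w_1w_1=w_2$ and $w_1w_3=w_4$. We have $5/3=[2,3]$, so $z_1=w_3$ and $z_2=w_1$. This recovers
\[
K_{5,2}=\C\langle z_1,z_2\rangle/(z_1^2,\;z_2^3,\;z_1z_2,\;z_2^2z_1).
\]
\end{Example}

\end{document}
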